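# Convergence to the fractional Barenblatt solution by concentration and second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Caffarelli–Vázquez theorem on the large-time behaviour of $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$. A solution is never more concentrated than the Barenblatt solution of the same mass. Hence its second moment grows no faster, and these two facts force the solutions together. The argument uses no entropy dissipation, limit orbits, or classification of stationary states. It also gives the optimal $L^1$ rate in every dimension.

## 1. The theorem

Let $n\ge1$ and $0<s<1$, with $s<1/2$ if $n=1$, as in [1]. Consider

$$u_t=\nabla\cdot(u\nabla K*u),\qquad u(\cdot,0)=u_0\ge0,\qquad \int u_0=M>0, \tag{1}$$

where $K(z)=c_{n,s}|z|^{2s-n}$ is the kernel of $(-\Delta)^{-s}$ on $\mathbb R^n$. Put $\beta=1/(n+2-2s)$ and $\alpha=n\beta$. The Barenblatt solution of mass $M$ is

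$$U(x,t)=t^{-\alpha}V(t^{-\beta}x),\qquad V(y)=\kappa\,(R^2-|y|^2)_+^{1-s}.$$

The constant $\kappa$ is given in Section 2, and $R$ is fixed by $\int V=M$. Write

$$S(f)=\int|x|^2f,\qquad W(f)=\int f\,(K*f).$$

The entropy of [1] is $\mathcal E=\frac12(W+\beta S)$. For bounded integrable data it is finite exactly when $S$ is finite.

**Theorem.** *Let $u_0\in L^1\cap L^\infty$ have finite entropy, and let $u$ be a weak solution of (1) in the class used in [1], recalled in Section 2. Then*

$$\|u(t)-U(t)\|_1\le C(n,s)\,\frac{\sqrt{M\,S(u_0)}}{R}\;t^{-\beta}\qquad\text{for all }t>0, \tag{2}$$

*and, as $t\to\infty$,*

$$\|u(t)-U(t+1)\|_1+(1+t)^\alpha\|u(t)-U(t+1)\|_\infty\to0. \tag{3}$$

Statement (3) says that the rescaled solution $(1+t)^\alpha u((1+t)^\beta y,t)$ tends to $V$ in $L^1$ and in $L^\infty$. This is the main result of Caffarelli and Vázquez [1, Theorem 4.1].

### Previous results

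The proof in [1] starts from the $L^1$–$L^\infty$ smoothing effect and the Hölder estimate of [3]. It extracts limit orbits by compactness and passes to the limit in the entropy dissipation. It then classifies the states of zero dissipation by a sliding argument based on the fractional obstacle problem. It gives no rate.

Biler, Imbert and Karch [5] found the explicit profile. For $n=1$, Biler, Karch and Monneau [6] treated the asymptotics through the integrated equation. Carrillo, Huang, Santos and Vázquez [7] obtained rates for $n=1$ by displacement convexity, and left the sharp rate for $n\ge2$ open. Recently Carrillo, Guimarães, Padilla-Garza and Shu [8] proved convergence for anisotropic kernels, using uniform $L^p$, $L^\infty$ and Hölder estimates in a gradient-flow framework.

### What is new

Our proof has three steps.

1. The solution $u(t)$ is less concentrated than $U(t)$. This follows from Riesz's rearrangement inequality, applied at one maximum point.
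2. Therefore $W(u)\le W(U)$. Since $\frac{d}{dt}S=(n-2s)W$, we get $S(u(t))\le S(U(t))+S(u_0)$.
3. An elementary convexity inequality turns these two bounds into (2).

The entropy dissipation, the limit orbits, the classification of steady states and the regularity theory of the obstacle problem are all dispensed with. The smoothing effect, an input in [1], follows from Step 1 with its best constant. The quantitative Hölder estimate is used only to pass from $L^1$ to $L^\infty$. To my knowledge, the comparison in Step 1 and the rate (2) are new for $n\ge2$.

**Sources of ideas.** Concentration comparison goes back to Talenti, Bandle and Vázquez; see [9], and [10] for a different fractional porous medium equation. Ferone and Volzone [11] used Riesz's inequality for fractional elliptic comparison. Chodron de Courcel and Elbar [12] used rearrangements and viscosity comparison for Coulomb flows. For the local porous medium equation, Toscani [13] exploited the second moment, and Step 3 is a variant of the Csiszár–Kullback argument in [14].

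## 2. Background

Let $\Lambda=(-\Delta)^{1-s}$. Thus

$$\Lambda f(x)=\mathrm{p.v.}\!\int (f(x)-f(y))J(x-y)\,dy,\qquad J(z)=c'_{n,s}|z|^{-n-2+2s}.$$

### Solutions

The theorem in [1] concerns solutions as constructed in [2], to which the regularity theory of [3] applies. These are called *weak energy solutions* in [3, §§2–3] and [4, §2]. The class is invariant under $u\mapsto\lambda^\alpha u(\lambda^\beta x,\lambda t)$. We use only the following properties.

**(A) Weak formulation.** The function $u\ge0$ is bounded, is continuous for $t>0$, and has mass $M$ at every time. For a.e. $t$ we have $K*u(t)\in W^{1,1}_{\rm loc}$, and

$$\int u(t)\varphi=\int u_0\varphi-\int_0^t\!\!\int u\,\nabla (K*u)\cdot\nabla\varphi\qquad(\varphi\in C_c^\infty(\mathbb R^n)).$$

**(B) Energy inequality.** Let $\Phi$ be smooth and convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ compactly supported. Put $\Psi(r)=\int_0^r\rho\,\Phi''(\rho)\,d\rho$. For $0<t_1<t_2$,

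$$\int\Phi(u(t_2))+\frac12\int_{t_1}^{t_2}\!\!\iint\big(\Psi(u(x))-\Psi(u(y))\big)\big(u(x)-u(y)\big)J(x-y)\le\int\Phi(u(t_1)).$$

This is the equation tested with $\Phi'(u)$. It is part of the definition of the class in [3, 4], so the proof in [1] requires it too.

**(C) Hölder estimate** ([3, §5], and [4] for $s=1/2$). There is $\gamma=\gamma(n,s)>0$ such that, if $u\le L$ on $\mathbb R^n\times[\frac12,2]$, then

$$|u(x,1)-u(y,1)|\le C(n,s,M,L)\,|x-y|^\gamma.$$

### The profile

Take

$$\kappa=\frac{\alpha\,\Gamma(n/2)}{4^{1-s}\,\Gamma(2-s)\,\Gamma(n/2+1-s)}.$$

Getoor's classical formula [15], in the form given in [5, §4], states that

$$K*V=C_*-\tfrac\beta2|y|^2\quad\text{and}\quad\Lambda V=\alpha\qquad\text{in }B_R,$$

for a constant $C_*>0$. By scaling,

$$\nabla K*U=-\frac{\beta x}{t}\quad\text{and}\quad\Lambda U=\frac\alpha t\qquad\text{on }\{U>0\}. \tag{4}$$

The first identity shows that $U(\cdot,\cdot+t_0)$ satisfies (A) for every $t_0>0$.

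As observed in [5], $V$ is the profile that [1] defines by an obstacle problem. Indeed, $K*V+\frac\beta2|y|^2$ is radial and $C^1$, and equals $C_*$ on $\overline{B_R}$. Outside this ball its Laplacian is $\alpha+J*V>0$, so it is at least $C_*$ everywhere.

### Riesz's inequality

Let $f^*$ denote the symmetric decreasing rearrangement of $f$. If $f,g\ge0$ are integrable and $G\ge0$ is symmetric decreasing and vanishes at infinity, then [16, Theorem 3.7]

$$\int g\,(G*f)\le\int g^*\,(G*f^*).$$

## 3. The Barenblatt solution is the most concentrated

In the following lemma, $U$ stands for $U(t)$ at a fixed time.

**Lemma 1.** *Let $f,g,G$ be as in Riesz's inequality, with $G*g^*$ bounded. Suppose that $\delta\ge0$ and*

$$\int(f-j)_+\le\int(U-j)_++\delta\qquad\text{for all }j\ge0.$$

*Then*

$$\int g\,(G*f)\le\int g^*\,(G*U)+\delta\,\|G*g^*\|_\infty.$$

*Proof.* Let $B$ be a centred ball, and let $j$ be the value of $U$ on $\partial B$. Then

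$$\int_Bf^*\le j|B|+\int(f-j)_+\le j|B|+\int(U-j)_++\delta=\int_BU+\delta.$$

The function $w=G*g^*$ is symmetric decreasing, being a superposition of convolutions of indicators of centred balls. Take $B=\{w>\lambda\}$ and integrate over $0<\lambda<\|w\|_\infty$. This gives $\int f^*w\le\int Uw+\delta\|w\|_\infty$. Now apply Riesz's inequality. ∎

**Proposition 2.** *For all $k\ge0$ and $t>0$,*

$$h(k,t):=\int(u(t)-k)_+\ \le\ H(k,t):=\int(U(t)-k)_+.$$

*In particular, $\|u(t)\|_\infty\le V(0)\,t^{-\alpha}$.*

*Proof.* **Evolution of $h$ and $H$.** For $k>0$, define

$$D_k(f)=\iint_{\{f(x)>k\ge f(y)\}}(f(x)-f(y))J(x-y)\,dx\,dy\in[0,\infty].$$

In (B), take $\Phi''$ to be a probability density supported in $(k,k+\eta)$, and let $\eta\to0$. Then $\Phi(r)\to(r-k)_+$ and $\Psi(r)\to k\mathbf 1_{\{r>k\}}$. Dominated convergence and Fatou's lemma give

$$h(k,t_2)-h(k,t_1)\le-k\int_{t_1}^{t_2}D_k(u(\tau))\,d\tau. \tag{5}$$

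The function $H(k,t)=\int(V-kt^\alpha)_+$ is $C^1$ for $k,t>0$, with

$$\partial_kH=-|\{U(t)>k\}|,\qquad\partial_tH=-\frac{\alpha k}{t}\,|\{U(t)>k\}|. \tag{6}$$

**A maximum point.** Suppose the claim fails at a time $T$. For small $\varepsilon>0$, the function

$$F=h-H-\varepsilon t=\int\min(U,k)-\int\min(u,k)-\varepsilon t$$

has a positive supremum on $[0,\infty)\times(0,T]$. It is upper semicontinuous by Fatou's lemma. It is negative for $k\ge\|u\|_\infty$, and $F\le kt^\alpha|B_R|$. So the supremum is attained at a point $(k,t)$ with $k,t>0$.

Fix this point and put

$$\delta=h(k,t)-H(k,t)>0,\qquad A=\{u(t)>k\},\qquad B=\{U(t)>k\}.$$

For every $j\ge0$,

$$\int_A(u(t)-j)\le h(j,t)\le H(j,t)+\delta, \tag{7}$$

with equality throughout at $j=k$. The two outer expressions therefore have the same derivative there, so $|A|=|B|$ by (6). The same argument applies with $\{u(t)\ge k\}$ in place of $A$. Hence

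$$|A|=|B|,\qquad|\{u(t)=k\}|=0,\qquad\int_Au(t)=\int_BU(t)+\delta. \tag{8}$$

**The estimate at that point.** Let $J_N=\min(J,N)$ and $a_N=\int J_N<\infty$. By (7), Lemma 1 applies with $f=u(t)$, $g=\mathbf 1_A$ and $G=J_N$. Here $g^*=\mathbf 1_B$, and $\|J_N*\mathbf 1_B\|_\infty\le a_N$. Thus, at time $t$,

$$\int_AJ_N*u\le\int_BJ_N*U+a_N\delta.$$

Subtract this from $a_N$ times the last identity in (8). The terms containing $\delta$ cancel:

$$\int_A(a_Nu-J_N*u)\ge\int_B(a_NU-J_N*U).$$

The left side is $\int_A\int_{\mathbb R^n}(u(x)-u(y))J_N(x-y)\,dy\,dx$. The part over $A\times A$ vanishes by antisymmetry, so the left side is at most $D_k(u(t))$.

On the right, $a_NU-J_N*U\to\Lambda U=\alpha/t$ uniformly on $B$, because $U$ is bounded and is smooth near $\overline B$. Therefore $D_k(u(t))\ge\alpha|B|/t$.

Since $u$ is continuous and $\{u(t)=k\}$ is null, the integrand of $D_k(u(\tau))$ converges a.e. to that of $D_k(u(t))$ as $\tau\to t$. By Fatou's lemma,

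$$\liminf_{\tau\to t}D_k(u(\tau))\ge\frac\alpha t|B|. \tag{9}$$

**Contradiction.** For $0<\eta<t$ we have $F(k,t)\ge F(k,t-\eta)$. With (5), this gives

$$\varepsilon+\frac{H(k,t)-H(k,t-\eta)}\eta\le-\frac k\eta\int_{t-\eta}^tD_k(u(\tau))\,d\tau.$$

Let $\eta\to0$. By (6) and (9), $\varepsilon-\alpha k|B|/t\le-\alpha k|B|/t$, which is false.

The $L^\infty$ bound is the case $k=V(0)t^{-\alpha}$. ∎

## 4. The second moment

We need the standard virial identity, and include its justification for weak solutions.

**Lemma 3.** *If $u$ satisfies (A) and $S(u_0)<\infty$, then*

$$S(u(t))=S(u_0)+(n-2s)\int_0^tW(u(\tau))\,d\tau.$$

*Proof.* The energy $W(u(\tau))$ is bounded, because $u(\tau)$ is bounded in $L^1\cap L^\infty$. For $\varphi\in C_c^\infty$ and a.e. time,

$$\int u\,\nabla(K*u)\cdot\nabla\varphi=\frac12\iint\nabla K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\,u(x)u(y).$$

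Indeed, this holds for a radial mollification $K_\eta$ of $K$, since $\nabla K_\eta$ is odd. As $\eta\to0$, the left side converges because $K*u\in W^{1,1}_{\rm loc}$. The right side converges by domination, since $|z|\,|\nabla K_\eta(z)|\le CK(z)$ uniformly in $\eta$.

Insert this in (A) with $\varphi=|x|^2\chi(x/\rho)$, where $\chi$ is a smooth, radially nonincreasing cutoff equal to $1$ near $0$. As $\rho\to\infty$, these functions increase to $|x|^2$ and have uniformly bounded Hessians. Monotone and dominated convergence give the result, since $z\cdot\nabla K(z)=-(n-2s)K(z)$. ∎

By Proposition 2, Lemma 1 applies with $\delta=0$ and $G=K$. Use it first with $f=g=u$, and then with $f=u^*$ and $g=U$. At every positive time,

$$W(u)\le\int u^*\,(K*U)=\int U\,(K*u^*)\le W(U). \tag{10}$$

Applying Lemma 3 to $U(\cdot,\cdot+t_0)$ and letting $t_0\to0$ gives $S(U(t))=(n-2s)\int_0^tW(U(\tau))\,d\tau$. Comparing this with Lemma 3 for $u$, we obtain

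$$S(u(t))\le S(U(t))+S(u_0). \tag{11}$$

## 5. Proof of the theorem

Fix $t>0$ and put

$$v(y)=t^\alpha u(t^\beta y,t),\qquad q(y)=R^2-|y|^2,\qquad m=1+\frac1{1-s}>2.$$

The exponent is chosen so that $V^{m-1}=c\,q_+$, where $c=\kappa^{m-1}$. Since $r^m=m(m-1)\int_0^\infty(r-k)_+k^{m-2}\,dk$, Proposition 2 gives $\int v^m\le\int V^m$. Together with (11), we have

$$\int v=\int V,\qquad\int v^m\le\int V^m,\qquad S(v)-S(V)\le t^{-2\beta}S(u_0). \tag{12}$$

**Convergence in $L^1$.** For $a,b\ge0$, multiply the tangent inequality $a^{m-1}\ge b^{m-1}+(m-1)b^{m-2}(a-b)$ by $a$ and rearrange:

$$(m-1)\,b^{m-2}(a-b)^2\le a^m-b^m+m\,b^{m-1}(b-a).$$

Take $a=v$ and $b=V$, integrate, and divide by $mc$. By (12),

$$\frac{m-1}{m}\int_{B_R}\frac qV\,(v-V)^2\le\int q_+(V-v)\le\int q\,(V-v)=S(v)-S(V)\le t^{-2\beta}S(u_0).$$

The second inequality holds because $q(V-v)=-qv\ge0$ outside $B_R$.

The masses are equal, so by Cauchy–Schwarz

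$$\|v-V\|_1=2\int_{B_R}(V-v)_+\le2\Big(\int_{B_R}\frac Vq\Big)^{1/2}\Big(\frac{m}{m-1}\,S(u_0)\Big)^{1/2}t^{-\beta}.$$

The integral $\int_{B_R}V/q=\kappa\int_{B_R}q^{-s}$ is finite because $s<1$. By scaling it equals $C(n,s)M/R^2$. Since $\|v-V\|_1=\|u(t)-U(t)\|_1$, this proves (2).

**Convergence in $L^\infty$.** The function $v$ is the value at $\theta=1$ of the solution $t^\alpha u(t^\beta y,t\theta)$. This solution has mass $M$, and by Proposition 2 it is at most $2^\alpha V(0)$ for $\theta\ge\frac12$. We may assume $\gamma\le1-s$. Then (C) shows that $v-V$ is $\gamma$-Hölder, uniformly in $t$.

Averaging over balls of radius $r$ gives

$$\|v-V\|_\infty\le Cr^{-n}\|v-V\|_1+Cr^\gamma.$$

Choosing $r=t^{-\beta/(n+\gamma)}$, we get

$$t^\alpha\|u(t)-U(t)\|_\infty=\|v-V\|_\infty\le C\,t^{-\beta\gamma/(n+\gamma)}.$$

**The time shift.** By scaling,

$$\|U(t+1)-U(t)\|_1+t^\alpha\|U(t+1)-U(t)\|_\infty=\|U(1+\tfrac1t)-V\|_1+\|U(1+\tfrac1t)-V\|_\infty.$$

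This tends to $0$ because $V$ is continuous and compactly supported. Hence (3) holds. ∎

## 6. Remarks

**The exponent in (2) is optimal.** Take the translated solution $u(x,t)=U(x-a,t+1)$ with $a\ne0$. Both $u(t)$ and $U(t)$ are supported in the ball of radius $|a|+R(t+1)^\beta$. Therefore

$$M|a|=\Big|\int x\,(u(t)-U(t))\Big|\le\big(|a|+R(t+1)^\beta\big)\,\|u(t)-U(t)\|_1.$$

**Decay of the entropy.** For $v$ as in Section 5, (10) and (11) give

$$\mathcal E(v)-\mathcal E(V)\le\tfrac\beta2\,S(u_0)\,t^{-2\beta}.$$

In logarithmic time this is exponential decay at rate $2\beta$, the rate obtained in [7] for $n=1$. We neither use nor prove the functional inequality between entropy and dissipation asked for in [1, §8] and [7].
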